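\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
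\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Cci}{C^\infty_c}

\title[Classification of super-KMS functionals]{Classification of Super-KMS Functionals and KMS States for Conformal Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the super-KMS functionals for translations on an arbitrary graded-local conformal net over $\R$, without any rationality assumption, in terms of the Ramond Zhu algebra. The functionals of finite rank, which include all clustering ones, are precisely the matrix coefficients of subexponential growth of finite-dimensional modules, unitary or not. A general functional is locally a norm limit of convergent functionals on the Zhu algebra. For states no growth condition is needed: every reflection positive character of the Zhu algebra of a local conformal net defines a locally normal primary KMS state, and this is a bijection. As an application, the one-component supersymmetric free field and the super-Virasoro nets with $c\ge 3/2$ have exactly one super-KMS functional, whereas uniqueness fails for free fields with several components.
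\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The KMS condition characterizes thermal equilibrium in infinitely extended quantum systems, and a basic problem about any model is to list the states that satisfy it. For chiral conformal field theories, described by conformal nets of von Neumann algebras over $\R$, this problem was taken up by Camassa, Longo, Tanimoto and Weiner. They proved that a completely rational net has a single KMS state at each temperature \cite{CLTW1}. They also classified the KMS states of the $\operatorname{U}(1)$-current net and of the Virasoro net with $c=1$ \cite{CLTW2}, by arguments specific to these two non-rational models.

In a supersymmetric theory the Gibbs trace is naturally replaced by a supertrace. Its abstract version, the super-KMS functional, was introduced as a source of entire cyclic cocycles \cite{JLW,Kas}. Buchholz and Longo showed that in infinite volume such a functional cannot be bounded \cite{BL}, and Buchholz and Grundling found an unbounded one for the free field \cite{BG}. Hillier proved that this example is locally normal, gave a definition for general nets, and obtained further examples by restriction \cite{Hil}. His third question asks for a classification parallel to that of KMS states. He regarded it as out of reach, since neither a GNS representation nor a global Jordan decomposition is available.

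Geometry suggests an answer. At inverse temperature $1$ the Euclidean spacetime is the cylinder $\C/\rmi\Z$. If its two axes are exchanged, a thermal functional becomes a matrix element between lowest energy vectors of a module on the circle, which lies in the Ramond sector in the graded case. Such matrix elements are the linear functionals on Zhu's algebra \cite{Zhu}. By recent theorems of Henriques and Tener \cite{HT1,HT2,HT3}, every conformal net comes from a vertex operator algebra, so this guess makes sense in general. It is not a statement about superselection sectors: already the KMS states of the $\operatorname{U}(1)$-current correspond to modules of imaginary charge, which are not unitary. We are led to three questions.
\begin{itemize}
\item[(1)] Which functionals on Zhu's algebra give graded KMS functionals on the net, and do they account for all of them?
\item[(2)] Which ones give KMS states?
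\item[(3)] Which ones are supersymmetric, and how many are there in the standard models?
\end{itemize}

After the preparations of Section \ref{sec:gen}, Theorem \ref{th:main} answers the first question for every graded-local conformal net $\A$. Let $Z$ be the even part of the Ramond Zhu algebra. A functional $\ell$ on $Z$ whose operator product expansion converges near an interval $I$ defines a normal functional $\phi_\ell$ on $\A(I)$. We prove that \emph{the graded KMS functionals are exactly the local norm limits of such $\phi_\ell$}. The rank of $\phi$ is the rank of the bilinear form $\lim_{t\to\infty}\phi(x\alpha_t(y))$, so that rank one means clustering. We prove that \emph{the graded KMS functionals of finite rank correspond bijectively to the tame matrix coefficients of finite-dimensional $Z$-modules}. Here tame means subexponential growth in the conformal weight. We assume no rationality or finite generation of the net, and no regularity of $\phi$ with respect to unbounded fields.

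For states the growth condition disappears. Theorem \ref{th:states} says that \emph{the primary KMS states of any local conformal net correspond bijectively to the characters $\ell$ of its Zhu algebra which satisfy}
\begin{equation}\label{eq:RP}
\ell\Big(\Res_{z}\frac{2\pi}{\sinh 2\pi z}\,Y(v,z)v^\dagger\Big)\ge 0\qquad\text{for all } v\in V .
\end{equation}
The substance of this theorem is existence: these purely algebraic inequalities force local normality. In Section \ref{sec:models} we add supersymmetry and settle the uniqueness problem for the models of \cite{Hil}. Two limitations should be stated. Functionals of infinite rank are described only as limits. Also, we do not know whether every finite-dimensional $Z$-module is tame, although this holds for free fields.

The bounded operators attached to discs in \cite{HT1,HT2} are our main external input. Local heat operators are special cases of the thin annuli of Henriques and Tener and are also used by Wang and Yang \cite{WY}. We estimate them by the straightening of vector fields found in \cite{FH,CTW}. Conformal welding was applied to thermal expectations of diffeomorphisms in \cite{GK}. There are two main new steps. The first uses harmonic measure to regularize an arbitrary graded KMS functional, and welding to extract from it a functional on $Z$. The second derives from \eqref{eq:RP} an energy inequality of Fewster--Hollands type, and from that a doubling estimate resembling those used for unique continuation. The energy inequality is proved in Appendix \ref{app:QEI}, and three technical proofs are collected in Appendix \ref{app:proofs}.

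\section{General aspects of graded KMS functionals}\label{sec:gen}

\subsection*{Preliminaries and notation}

Throughout, $\A$ is a graded-local conformal net in the sense of \cite{CKL,Hil}, restricted to the set $\I$ of bounded open intervals of $\R$. The grading $\gamma$ may be trivial. We write $\H=\H^+\oplus\H^-$ for the vacuum Hilbert space, $\Omega$ for the vacuum, $\H^\infty$ for the smooth vectors of $L_0$, and $\alpha_t=\operatorname{Ad}\rme^{\rmi tP}$ for the translations. Put $\A_c=\bigcup_{I\in\I}\A(I)$, $\T^1=\{0\le\Im z\le 1\}$ and $\Cyl=\C/\rmi\Z$. For two homogeneous elements, $\epsilon$ is $-1$ if both are odd and $1$ otherwise. Commutators are graded. By dilation covariance it suffices to treat inverse temperature $1$.

\begin{definition}
A linear functional $\phi$ on $\A_c$ is \emph{locally normal} if each restriction $\phi_I$ to $\A(I)$ is normal. It is a \emph{graded KMS functional} if moreover, for all $x,y\in\A_c$, there is a polynomially bounded continuous function $F_{x,y}$ on $\T^1$, analytic in the interior, with
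\begin{equation}\label{eq:KMS}
F_{x,y}(t)=\phi(x\alpha_t(y)),\qquad F_{x,y}(t+\rmi)=\phi(\alpha_t(y)\gamma(x)),\qquad t\in\R .
\end{equation}
We write $\K$ for the space of these functionals, with the seminorms $\|\phi_I\|$.
\end{definition}

These are conditions $(S_1)$ and $(S_2)$ of \cite[Def.~2.1]{Hil}. A super-KMS functional is in addition hermitian, normalized and supersymmetric, see Section \ref{sec:models}. We do not impose the growth bound $(S_6)$. In \cite{Hil} the condition \eqref{eq:KMS} is required only on a dense domain, but Lemma \ref{lem:local} shows that on local elements this makes no difference.

\subsection*{A local form of the KMS condition}

Let $\E$ be the space of bounded smooth functions $k$ on $\T^1$, analytic in the interior, whose boundary values $k_+(t)=k(t)$ and $k_-(t)=k(t+\rmi)$ agree for large $|t|$. Such a $k$ is analytic on $\Cyl$ minus a real slit, and has limits $k(\pm\infty)$ at the two ends. Let $\E_0$ be the subspace where both limits vanish. Every $f\in\Cci(\R)$ is the \emph{jump} $k_--k_+$ of the function $k(z)=\frac1{2\rmi}\int f(t)\coth\pi(z-t)\rmd t$, and $\rmi k(+\infty)-\rmi k(-\infty)=\int f$. For homogeneous $x,y\in\A_c$ put
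\[
m_k(x,y)=\int_\R\big(\epsilon\,k_-(t)\,\alpha_t(y)x-k_+(t)\,x\alpha_t(y)\big)\rmd t .
\]
By graded locality the integrand has compact support, so $m_k(x,y)\in\A_c$.

\begin{lemma}\label{lem:local}
For a locally normal $\phi$ the following are equivalent:
\begin{itemize}
\item[(a)] $\phi\in\K$;
\item[(b)] the functions $F_{x,y}$ exist for $x,y$ in a $\gamma$-invariant unital subalgebra which meets every $\A(I)$ $\sigma$-weakly densely;
\item[(c)] $\phi$ is even and $\phi(m_k(x,y))=0$ for all $k\in\E_0$ and homogeneous $x,y\in\A_c$.
\end{itemize}
In this case $\phi$ is translation invariant, $F_{x,y}$ has limits at both ends, and
\begin{equation}\label{eq:Cauchy}
\phi(m_k(x,y))=\rmi\big[kF_{x,y}\big]_{-\infty}^{+\infty},\qquad k\in\E .
\end{equation}
Moreover $|F_{x,y}|\le\|\phi_{I'}\|\,\|x\|\,\|y\|$ for homogeneous $x,y\in\A(I)$, where $I'$ depends only on $I$.
\end{lemma}

\begin{proof}
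Assume (b). The function $F_{x,\unit}$ is constant, so $\phi$ is even. By graded locality the two boundary values of $F_{x,y}$ agree outside a compact interval. Hence $F_{x,y}$ is analytic on the slit cylinder, and by polynomial growth it is analytic at both ends. Cauchy's theorem gives \eqref{eq:Cauchy}, and the maximum principle gives the bound. Normality extends the identity in (c) to all $x,y$, one variable at a time.

Assume (c). Put $c(t)=\phi([x,\alpha_t(y)])$ and $F^0(z)=\frac1{2\rmi}\int c(s)\coth\pi(s-z)\rmd s$. The boundary values $F^0_\pm$ are locally square integrable, $F^0_+-F^0_-=c$, and $\int(k_-F^0_--k_+F^0_+)=0$ for $k\in\E_0$. Subtracting this from (c) gives
\[
\int(k_--k_+)(t)\,\big(\phi(x\alpha_t(y))-F^0_+(t)\big)\rmd t=0 .
\]
Every test function of integral zero is such a jump, so the second factor is constant. After adding this constant, $F^0$ has the continuous boundary values \eqref{eq:KMS}, and is therefore bounded and continuous on $\T^1$. This proves (a). Translation invariance is the case $x=\unit$.
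\end{proof}

Fix $k\in\E$ with $\rmi k(+\infty)=1$ and $k(-\infty)=0$, and write $y\bullet x=m_k(x,y)$. For $\phi\in\K$ and even $y\in\A_c$ we obtain a locally normal functional
\[
R_y\phi(x):=\lim_{t\to+\infty}\phi(x\alpha_t(y))=\phi(y\bullet x).
\]

\begin{lemma}\label{lem:R}
We have $R_y\phi\in\K$ and $R_{y'}R_y\phi=R_{y\bullet y'}\phi$.
\end{lemma}

\begin{proof}
Let $k'\in\E_0$. For large $s$,
\[
m_{k'}(x\alpha_s(y),x')=m_{k'}(x,x')\alpha_s(y)+\int k'(s+r)\,x\,\alpha_s([\alpha_r(x'),y])\rmd r .
\]
The functional $\phi$ vanishes on the left side. Its value on the last term tends to $0$, by the bound in Lemma \ref{lem:local} and because $k'(+\infty)=0$. Thus $R_y\phi$ satisfies (c). Similarly,
\[
m_k(x\alpha_s(y'),\alpha_s(y))=x\,\alpha_s(y\bullet y')+\int k(r-s)\,[\alpha_r(y),x]\,\alpha_s(y')\rmd r .
\]
Apply $\phi$, let $s\to\infty$ and use $k(-\infty)=0$.
\end{proof}

The \emph{rank} of $\phi$ is the dimension of $\{R_y\phi: y\text{ even}\}$. This space contains $\phi$ and is invariant under all $R_y$. A normalized $\phi$ has rank one if and only if it is \emph{clustering}, that is, $R_y\phi=\phi(y)\phi$.

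\subsection*{Fields and the Zhu algebra}

Let $V=V^+\oplus V^-$ be the space of finite energy vectors, and $V_n$ the subspace of weight $n$. If $p$ is a map with $p'(t)\ne0$, then $p_*v$ denotes the usual action on $v\in V$ of the coordinate change given by the Taylor series of $p$ at $t$. On $V^-$ it involves a choice of $\sqrt{p'}$. If $p$ is a diffeomorphism between real intervals, we also write $p_*x$ for the transport of a local operator $x$. A \emph{field operator in $I$} is a finite sum $A=\sum v_j(f_j)$ of smeared fields of equal parity with $f_j\in\Cci(I)$.

\begin{proposition}\label{prop:fields}
$V$ is a vertex operator superalgebra with polynomial energy bounds. Its fields define operator valued distributions $v(t)$ on $\R$, with invariant domain $\H^\infty$, such that:
\begin{itemize}
\item[(a)] the closure of a field operator in $I$ is affiliated with $\A(I)$, and the formal adjoint of $v(t)$ is a field $v^\dagger(t)$; on $V^+$ the map $v\mapsto v^\dagger$ is the PCT operator;
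\item[(b)] $U(p)v(t)U(p)^*=(p_*v)(p(t))$ for diffeomorphisms $p$;
\item[(c)] $\rme^{-P}v(0)\rme^{-P}$ is bounded.
\end{itemize}
\end{proposition}

For local nets this is due to Henriques and Tener \cite{HT1,HT2,HT3}. The graded case is reduced to it in Appendix \ref{app:proofs}. With $\nu$ the conformal vector, the stress-energy tensor is $T(f)=-\frac1{2\pi}\nu(f)$. It is bounded below if $f\ge 0$ \cite{FH}.

The \emph{truncations} of a field operator $A$ are $A_n=\bar A\,1_{[0,n]}(|\bar A|)\in\A(I)$. They satisfy $A_n\to\bar A$ on $\dom(\bar A)$ and $A_n^*\to A^*$ on $\dom(A^*)$. The value of a functional on $xA$ or $Ax$ always means the limit along truncations. In analogy with $m_k(x,y)$ we put
\[
m_k(x,v)=\epsilon\,v(\chi k_-)\,x-x\,v(\chi k_+),
\]
where $\chi\in\Cci(\R)$ equals $1$ near the localization interval of $x$ and near the support of the jump.

We use Zhu's algebra in the cylinder coordinate, following Huang \cite[Sec.~6]{Hua}; see \cite{DSK,SY} for superalgebras, where it is the Ramond twisted Zhu algebra. It is the quotient $V/O$, where
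\[
O=\operatorname{span}\Big\{\Res_z\frac{Y(u,z)v}{\sinh^2\pi z}\Big\},\qquad u\bullet v=\Res_z\frac{2\pi}{1-\rme^{-2\pi z}}Y(u,z)v .
\]
We have $L_{-1}V\subset O$, and $u\bullet v-\epsilon\, v\bullet u=2\pi u_{(0)}v$ modulo $O$. Let $Z$ be the even part of $V/O$. We regard $\ell\in Z^*$ as an even functional on $V$. Its \emph{rank} is the rank of the form $\ell(v\bullet u)$ on $V^+$. The rank is finite exactly when $\ell$ is a matrix coefficient of a finite-dimensional $Z$-module.

For an even functional $\ell$ on $V$ put $W_{uv}(z)=\epsilon\,\ell(Y(v,z)u)$. Replacing $v$ by its derivatives and computing residues in the variable $\coth\pi z$, one sees that
\begin{equation}\label{eq:Zhu}
\ell\in Z^*\iff \text{every $W_{uv}$ is a polynomial in $\coth\pi z$}.
\end{equation}
In that case $W_{uv}(+\infty)=\ell(v\bullet u)$ for even $u,v$.

\subsection*{Analytic functionals}

A \emph{disc} $D$ is the image of a smooth embedding $p$ of the closed unit disc which is analytic in the interior. Let $\H(D)$ be a copy of $\H^+$, in which $v$ stands for $p_*v$ inserted at $p(0)$. We use the following facts about the even subnet, from \cite[Sec.~5, 6]{HT1} and \cite[Th.~A and App.]{HT2}.
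\begin{itemize}
\item[(D1)] $\H(D)$ contains conformally covariant vectors $|v(z)\rangle$, for $v\in V^+$ and $z$ in the interior of $D$, and $|x\rangle$, for even $x$ localized in an interval in $D$. An inclusion $D_1\subset D_2$ induces a bounded operator preserving these vectors.
\item[(D2)] Suppose $D$ lies above $\R$ and $\partial D$ contains a real neighborhood of $\bar I$. Then a diffeomorphism identifies $\H(D)$ with $\H^+$ in such a way that $|x\rangle=x\Omega_D$ for even $x\in\A(I)$. The vector $\Omega_D$ lies in the orbit of $\Omega$ under diffeomorphisms.
\item[(D3)] If $D\subset\{|\Im z|<\tau\}$, there is a bounded linear map $M_D:\H(D)\to B(\H^+)$, compatible with inclusions, such that $M_D|x\rangle=\rme^{-\tau P}x\rme^{-\tau P}$ and $M_D|v(t)\rangle=\rme^{-\tau P}v(t)\rme^{-\tau P}$.
\end{itemize}
The map in (D3) comes from embedding $D$ and the half-plane $\Im z\ge\tau$ into the half-plane $\Im z\ge-\tau$.

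We add two standard observations. If $D_1$ lies in the interior of $D_2$, the adjoint of the inclusion takes values in smooth vectors. Indeed the inclusion factors through some $r^{L_0}$, and the operators of annuli preserve smooth vectors (\cite{HT4}, \cite[Lem.~2.6]{WY}). Next, for $u,v$ of equal parity there is a meromorphic $\H(D)$-valued function $|u(z)v(z')\rangle$ with Laurent expansion given by $Y$. In the situation of (D2), $u(s)v(t)\Omega_D$ is its boundary value from $0<\Im z<\Im z'$. This is clear for the unit disc and follows in general from Proposition \ref{prop:fields}(b).

\begin{definition}
An \emph{analytic functional} on a simply connected domain $\O\subset\C$ is an analytic family $(\lambda_z)_{z\in\O}$ of functionals on $V^+$ such that $\partial_z\lambda_z=\lambda_z\circ L_{-1}$, and such that $v\mapsto\lambda_{p(0)}(p_*v)$ is bounded for every disc in $\O$. A functional $\ell$ \emph{converges on $\O$} if the constant family $\lambda_z=\ell$ is an analytic functional. An $\ell\in Z^*$ is \emph{tame} if it converges on the strip $|\Im z|<1/4$.
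\end{definition}

An analytic functional defines bounded functionals $\lambda_D$ on the spaces $\H(D)$. By Taylor expansion $\lambda_D|v(z)\rangle=\lambda_z(v)$, so they are compatible with inclusions. For $\bar I\subset\O$ we therefore get an even normal functional on $\A(I)$,
\[
\phi_\lambda(x)=\lambda_D(x\Omega_D),\qquad x\text{ even},
\]
which does not depend on the choice of $D$ in (D2). The construction is covariant under conformal maps that are real and increasing on $I$.

Tameness has an elementary form. The map $\varrho(\zeta)=\frac1{2\pi}\log(1+\zeta)$ turns $Z$ into Zhu's algebra as originally defined. The real translates of the sets $\varrho(\{|\zeta|\le r\})$, $r<1$, absorb all compact subsets of the strip. Hence
\begin{equation}\label{eq:tame}
\ell\text{ is tame}\iff\limsup_{n\to\infty}\big\|\ell\circ\varrho_*|_{V_n}\big\|^{1/n}\le1 .
\end{equation}

\begin{lemma}\label{lem:vectors}
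Let $\lambda$ be analytic near $\bar I$, and let $D$ be a sufficiently thin disc as in \textup{(D2)}. For $I_0\subset I$, every $x\in\A(I_0)$ is a limit of field operators in $I_0$ for the norm $\|x\|_D=\|x\Omega_D\|+\|x^*\Omega_D\|$. There are even vectors $\xi,\xi'\in\H^\infty$ with
\[
\phi_\lambda(x)=\langle\xi,x\Omega_D\rangle=\langle\Omega_D,x\xi'\rangle,\qquad x\in\A(I),
\]
and $\phi_\lambda(v(f))=\int f(t)\lambda_t(v)\rmd t$ for even $v$.
\end{lemma}

\begin{proof}
The vectors $A\Omega_D$, for $A$ a field operator in $I_0$, span a dense subspace of the domain of the Tomita operator of $(\A(I_0),\Omega_D)$. This subspace is invariant under the modular group, which acts by diffeomorphisms. So it is a core, which is the first claim.

Let $\xi$ represent $\lambda_D$. It is smooth because $\lambda$ is defined on a larger disc. The last formula follows by taking boundary values of $|v(z)\rangle$. The family $v\mapsto\overline{\lambda_{\bar z}(v^\dagger)}$ is also an analytic functional; let $\xi'$ represent it. Then $\langle\xi,A\Omega_D\rangle=\langle A^*\Omega_D,\xi'\rangle$ for field operators, and this extends to $\A(I)$ by the first claim.
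\end{proof}

\begin{proposition}\label{prop:Zhu}
Let $\ell$ converge on a domain $\O\ni0$.
\begin{itemize}
\item[(1)] Let $\ell\in Z^*$, $k\in\E_0$ and $x,y\in\A(I_0)$. Then $\phi_\ell(m_k(x,y))=0$, provided $\O$ contains a sufficiently large interval depending only on $I_0$ and $k$.
\item[(2)] If $\ell\in Z^*$ is tame, then $\phi_\ell\in\K$, and $\phi_\ell$ has the same rank as $\ell$.
\item[(3)] Suppose $\phi_\ell(m_k(x,v))=0$ for all $v\in V$, all $x$ localized near $0$ and all $k\in\E_0$ with jump supported near $0$. Then $\ell\in Z^*$.
\end{itemize}
\end{proposition}

\begin{proof}
The functional $\phi_\ell$ is invariant under translations that stay inside $\O$. The series $W_{uv}$ converges to a meromorphic function, and
\begin{equation}\label{eq:2pt}
\phi_\ell(u(s)v(t))=W_{uv}(t-s+\rmi0),\qquad \epsilon\,\phi_\ell(v(t)u(s))=W_{uv}(t-s-\rmi0).
\end{equation}

Let $y$ be bounded or a field operator. Then $m_k(x,y)=y_1x+xy_2$, where $y_1,y_2$ are smeared translates of $y$. By Lemma \ref{lem:vectors},
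\[
\phi_\ell(m_k(x,y))=\langle y_1^*\xi,x\Omega_D\rangle+\langle x^*\Omega_D,y_2\xi'\rangle ,
\]
which is $\|\cdot\|_D$-continuous in $x$. Moving the translations from $y$ to $x$ gives continuity in $y$ as well. This argument works for any smooth $k_\pm$ that agree outside a compact set.

It therefore suffices to prove (1) for field operators, where it follows from \eqref{eq:Zhu}, \eqref{eq:2pt} and Cauchy's theorem. If $\ell$ is tame, Lemma \ref{lem:local} now gives $\phi_\ell\in\K$. The same computation shows that $\phi_\ell(y\bullet x)=\ell(v\bullet u)\int f\int f'$ for even $x=u(f)$ and $y=v(f')$. Thus the values of each of the two bilinear forms are iterated limits of values of the other, and their ranks agree.

In (3), truncation allows us to take $x=u(f)$. Write $W_{uv}$ as a polynomial in $\coth\pi z$ plus a function $W^1$ analytic near $0$. The polynomial does not contribute, so $\iint f(s)(k_--k_+)(t)W^1(t-s)\rmd s\rmd t=0$. Hence $W^1$ is constant, and \eqref{eq:Zhu} applies.
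\end{proof}

\section{Classification of graded KMS functionals}\label{sec:class}

\subsection*{Local heat operators}

A \emph{profile} is a function $g\in\Cci(\R)$ which is positive on an open interval $J$, vanishes elsewhere, and equals $1$ on a subinterval $J_0\ni0$, called the \emph{plateau}. We also require $g=d^2\rme^{-1/d}$ near each endpoint of $J$, where $d$ is the distance to that endpoint. Let $\kappa:\R\to J$ solve $\kappa'=g(\kappa)$ with $\kappa(0)=0$. For $\tau>0$ put $S=\{|\Im w|<\tau\}$.

\begin{lemma}\label{lem:H}
For a suitable constant $C$, the selfadjoint operator $H=T(g)+C$ is positive. It is even, affiliated with $\A(J)$, and has the following properties.
\begin{itemize}
\item[(a)] The semigroup $\rme^{-sH}$ preserves $\H^\infty$ and acts smoothly on it.
\item[(b)] The closure of a field operator in $J$ maps $C^\infty(H)$ continuously into itself.
\item[(c)] If $\phi$ is an even normal functional on $\A(J)$, there is an analytic functional $\lambda$ on $S$ with
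\[
\phi\big(\rme^{-\tau H}(\kappa_*x)\rme^{-\tau H}\big)=\phi_\lambda(x),\qquad x\in\A_c .
\]
Each $\lambda_D$ depends linearly and norm continuously on $\phi$.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app:proofs}. From now on $\Lambda=\rme^{-2\tau H}$.

Call $\phi\in\K$ \emph{smooth on} $I\ni0$ if every $\phi_{I'}$, $I'\supset I$, is a vector functional $\langle\xi,\cdot\,\eta\rangle$ with $\xi,\eta$ in the domains of the closures of all field operators in $I$. The maps $f\mapsto\overline{v(f)}\eta$ are then continuous by the closed graph theorem. By translation invariance and the maximum principle, the functions $F_{X,A_n}$ for the truncations of $A=v(f)$ converge uniformly. The values of the limit function at the two ends depend only on $\int f$, and we denote them by $\phi(Xv(\pm\infty))\int f$. Letting $f$ tend to the Dirac measure in \eqref{eq:Cauchy} gives
\begin{equation}\label{eq:Cauchy2}
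\phi(m_k(X,v))=\rmi k(+\infty)\,\phi(Xv(+\infty))-\rmi k(-\infty)\,\phi(Xv(-\infty)),
\end{equation}
whenever $X$ and the jump of $k$ are localized in a compact subset of $I$. The \emph{one-point function} of $\phi$ is $\ell_\phi(v)=\phi(v(f))$, where $\int f=1$.

\begin{lemma}\label{lem:smooth}
Let $\phi\in\K$. Then $R_\Lambda\phi$ is smooth on every $I$ with $\bar I\subset J_0$, and $R_\Lambda\phi\to\phi$ in $\K$ as $\tau\to0$.
\end{lemma}

\begin{proof}
Let $A$ be a field operator in $I$, and let $e_r=1_{[r,\infty)}(|\bar A|)$. By Lemma \ref{lem:H}(b) all the operators $(A^*\bar A)^N\Lambda$ are bounded, so $\|e_r\Lambda\|=O(r^{-N})$ for every $N$. For $t$ in a neighborhood of $0$, the unitary $\rme^{\rmi tH}$ implements $\alpha_t$ on $\A(I)$. Hence $\|e_r\alpha_t(\Lambda)\|=\|e_r\Lambda\|$ for these $t$.

Let $x$ lie in the unit ball of $\A(I')$. The function $F_{xe_r,\Lambda}$ is analytic on the sphere minus a fixed slit and is bounded independently of $x$ and $r$. It is $O(r^{-N})$ on a fixed arc of the upper side of the slit. Let $\omega>0$ be the harmonic measure of this arc as seen from the end $+\infty$. The two-constants theorem gives $R_\Lambda\phi(xe_r)=O(r^{-N\omega})$, uniformly in $x$. Using the lower side of the slit, we get the same bound for $R_\Lambda\phi(e_rx)$.

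By polar decomposition, $(R_\Lambda\phi)_{I'}=\langle\xi,\cdot\,\eta\rangle$ with $\xi=u\eta$ and $\eta=u^*\xi$, for a partial isometry $u\in\A(I')$. Then $\|e_r\eta\|^2=R_\Lambda\phi(ue_r)$ and $\|e_r\xi\|^2=R_\Lambda\phi(e_ru)$ decrease rapidly. So $\xi,\eta\in\dom(\bar A)$.

Finally, $\Lambda\to\unit$ strongly as $\tau\to0$. The last claim follows from the formula $R_\Lambda\phi(x)=\phi(m_k(x,\Lambda))$ by dominated convergence.
\end{proof}

\subsection*{Welding}

Cut $\Cyl$ along $\bar J$ and insert the strip $\bar S$, gluing $s+\rmi\tau$ and $s-\rmi\tau$ to the upper and the lower side of the cut at $\kappa(s)$. The next lemma says that the result is again a cylinder. Its proof is in Appendix \ref{app:proofs}.

\begin{lemma}\label{lem:weld}
There are conformal embeddings $\Phi:\Cyl\setminus\bar J\to\Cyl$ and $\Psi:S\to\Cyl$ which identify the glued surface with $\Cyl$ and preserve the ends. They commute with complex conjugation, $\Psi(0)=0$, and the following hold.
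\begin{itemize}
\item[(a)] $\Phi$ extends smoothly to $\T^1$, with $\Phi'\ne0$, and $\Phi'\to1$ at both ends.
\item[(b)] For $|s|\le\tau$ put $\Phi_s(t)=\Psi(\kappa^{-1}(t)+\rmi s)$ if $t\in J$, and $\Phi_s(t)=\Phi(t)$ otherwise. This is smooth in $(s,t)$, with $\partial_t\Phi_s\neq0$ and $\partial_s\Phi_s=\rmi g\,\partial_t\Phi_s$. The curves $\Phi_\tau$ and $\Phi_{-\tau}$ are the two boundary values of $\Phi$.
\item[(c)] As the plateau exhausts $\R$, the difference $\Psi(w)-w/(1+2\tau)$ tends to $0$ with all derivatives on bounded subsets of $S$, uniformly in $\tau\le1$.
\end{itemize}
\end{lemma}

The domain $\Psi(S)$ does not meet the line $\Im z=1/2$, and we regard it as a subset of $\C$. By the reflection symmetry, $\Phi'$ is positive on that line and $\partial_t\Phi_0$ is positive. So $\Phi'$ and $\partial_t\Phi_s$ have continuous square roots which are positive at both ends, and we use these to transport odd fields.

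\begin{proposition}\label{prop:key}
For every $\phi\in\K$ there is an $\ell=\ell^\Lambda_\phi\in Z^*$, convergent on $\Psi(S)$, such that
\begin{equation}\label{eq:key}
\phi\big(\rme^{-\tau H}(\kappa_*x)\rme^{-\tau H}\big)=\phi_\ell(\Psi_*x),\qquad x\in\A_c .
\end{equation}
It depends linearly on $\phi$, and vanishes if and only if $\phi_J=0$. If $\phi$ is smooth on all intervals, then $\ell^\Lambda_\phi$ is the one-point function of $R_\Lambda\phi$.
\end{proposition}

\begin{proof}
Transport the analytic functional of Lemma \ref{lem:H}(c) by $\Psi$. We get an analytic functional $\lambda$ on $\Psi(S)$ satisfying \eqref{eq:key}, and we must show that $\lambda_z$ is a constant element of $Z^*$. This is a closed condition on $\phi$. By Lemma \ref{lem:smooth}, applied with a longer profile, we may assume that $\phi$ is smooth on a neighborhood of $\bar J$.

Let $v\in V$ be homogeneous, and let $k\in\E$ have its jump supported in the interval $\Psi(\R)$. Choose a cutoff $\chi$ equal to $1$ near $\bar J$. Pull back the $V$-valued form $k(z)v\rmd z$ along the curve $\Phi_s$, and smear the resulting field:
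\[
A_s=\int\chi(t)\,k(\Phi_s(t))\,\partial_t\Phi_s(t)\,\big((\Phi_s)_*^{-1}v\big)(t)\rmd t .
\]
This field operator depends smoothly on $s\in[0,\tau]$ and on $s\in[-\tau,0]$. At $s=0$ it has two values $A_{0\pm}$, which involve $k_\pm$.

By Proposition \ref{prop:fields}(b), conjugating $A_s$ by $\rme^{\rmi rH}$ reparametrizes the curve by the flow of $-g$ for time $r$. The integrand depends holomorphically on the jet of the curve, and $\partial_s\Phi_s=\rmi g\,\partial_t\Phi_s$. Hence $\partial_sA_s=[H,A_s]$ on $\H^\infty$. Using Lemma \ref{lem:H}(a) to differentiate $\rme^{-sH}A_s\rme^{-(\tau-s)H}$, and similarly for $s<0$, we find
\[
\rme^{-\tau H}A_\tau=A_{0+}\rme^{-\tau H},\qquad A_{-\tau}\rme^{-\tau H}=\rme^{-\tau H}A_{0-}.
\]
Put $x'=\kappa_*x$ and $X=\rme^{-\tau H}x'\rme^{-\tau H}$. As forms on $\H^\infty$,
\begin{equation}\label{eq:Segal}
\epsilon A_{-\tau}X-XA_\tau=\rme^{-\tau H}\big(\epsilon A_{0-}x'-x'A_{0+}\big)\rme^{-\tau H}.
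\end{equation}

On the right side, the parts of $A_{0\pm}$ localized away from $x'$ and from the jump cancel by graded locality. What remains in the bracket is the transport to $J$ of $m_k(\Psi_*x,v)$. By Lemma \ref{lem:H}(b) the right side is thus a bounded element of $\A(J)$, and $\phi$ takes on it the value $\phi_\lambda(m_k(\Psi_*x,v))$.

For the left side, write the pull-back of $k(z)v\rmd z$ by $\Phi$ as $\sum_jk_j(z)v_j\rmd z$. By Lemma \ref{lem:weld}, $k_j\in\E$ and $\sum_jk_j(\pm\infty)v_j=k(\pm\infty)v$, and the left side equals $\sum_jm_{k_j}(X,v_j)$. The identity \eqref{eq:Segal} extends from $\H^\infty$ to the vectors representing $\phi$, because they lie in the domains of the closed field operators. Now \eqref{eq:Cauchy2} gives
\begin{equation}\label{eq:Ward}
\phi_\lambda(m_k(\Psi_*x,v))=\rmi k(+\infty)\,\phi(Xv(+\infty))-\rmi k(-\infty)\,\phi(Xv(-\infty)).
\end{equation}

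Take $x=\unit$ and $k(+\infty)=0$. Then \eqref{eq:Ward} reads $\phi_\lambda(v(f))=\phi(\Lambda v(-\infty))\int f$, where $f$ is the jump of $k$. So $\lambda_z$ is the constant functional $\ell(v)=\phi(\Lambda v(-\infty))$. By translation invariance this is the one-point function of $R_\Lambda\phi$. Next take $k\in\E_0$ and $x$ arbitrary. Then Proposition \ref{prop:Zhu}(3) shows that $\ell\in Z^*$.

Finally, let $\phi\in\K$ be arbitrary. If $\ell=0$, then $\phi$ vanishes on $\rme^{-\tau H}\A(J)\rme^{-\tau H}$, by \eqref{eq:key} and normality. This subspace is $\sigma$-weakly dense in $\A(J)$, since $\rme^{-\tau H}\in\A(J)$ is injective. So $\phi_J=0$. The converse is clear.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $\A$ be a graded-local conformal net, and let $Z$ be the even part of its Ramond Zhu algebra.
\begin{itemize}
\item[(1)] A functional $\phi$ on $\A_c$ is a graded KMS functional if and only if, for every $I\in\I$, its restriction $\phi_I$ is a norm limit of functionals $\phi_\ell$ with $\ell\in Z^*$ convergent near $\bar I$.
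\item[(2)] The map $\ell\mapsto\phi_\ell$ is a rank preserving linear bijection from the tame matrix coefficients of finite-dimensional $Z$-modules onto the graded KMS functionals of finite rank. Its inverse takes $\phi$ to its one-point function. In particular, the normalized clustering functionals correspond to the tame characters of $Z$.
\item[(3)] $\dim\K\le\dim Z$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) The condition is sufficient by Proposition \ref{prop:Zhu}(1) and Lemma \ref{lem:local}. Conversely, let $\phi\in\K$. Choose profiles with plateaus $(-n,n)$ and corresponding operators $H_n$. Choose $\tau_n\to0$ so small that both $\phi(\rme^{-\tau_nH_n}\cdot\,\rme^{-\tau_nH_n})$ and $R_{\Lambda_n}\phi$ are within $1/n$ of $\phi$ on $\A((-n,n))$. Put $\ell_n=\ell_\phi^{\Lambda_n}$.

Near $\bar I$ we eventually have $\kappa_n=\mathrm{id}$, and $\Psi_n\to\mathrm{id}$ smoothly by Lemma \ref{lem:weld}(c). So $\Psi_n$ agrees near $\bar I$ with diffeomorphisms of fixed compact support tending to the identity. Their unitaries tend strongly to $\unit$, up to phases. By \eqref{eq:key}, $\phi_{\ell_n}\to\phi$ in norm on $\A(I)$.

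(2) By Proposition \ref{prop:Zhu}(2) and Lemma \ref{lem:vectors}, only surjectivity remains. Let $E\subset\K$ be finite-dimensional and invariant under all $R_y$. For every profile and small $\tau$, the operator $R_\Lambda$ is close to the identity on $E$, hence invertible there. By Lemma \ref{lem:smooth}, all elements of $E$ are smooth on all intervals.

Now take $\tau=1/2$ and a plateau so long that restriction to $\A(J)$ is injective on $E$. If $\phi\in E$ and $R_\Lambda\phi=0$, then $\ell^\Lambda_\phi=0$ by Proposition \ref{prop:key}, and so $\phi=0$. Hence $R_\Lambda$ is again invertible on $E$. Every $\phi\in E$ is thus of the form $R_\Lambda\phi'$ with $\phi'\in E$, and $\ell_\phi=\ell^\Lambda_{\phi'}$ lies in $Z^*$ and converges on $\Psi(S)$. By Lemma \ref{lem:weld}(c), a given disc in the strip $|\Im z|<1/4$ lies in $\Psi(S)$ once the plateau is long enough. So $\ell_\phi$ is tame.

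In the notation of (1), $\ell_n$ is the one-point function of $R_{\Lambda_n}\phi\in E$, and $R_{\Lambda_n}\phi\to\phi$. The linear map $\phi'\mapsto\phi_{\ell_{\phi'}}$ is continuous on the finite-dimensional space $E$. Therefore $\phi=\lim\phi_{\ell_n}=\phi_{\ell_\phi}$, and $\ell_\phi$ has finite rank by Proposition \ref{prop:Zhu}(2).

(3) By Proposition \ref{prop:key}, the space of restrictions $\phi_J$ embeds into $Z^*$ for every $J$.
\end{proof}

\section{KMS states and reflection positivity}\label{sec:states}

In this section the grading is trivial, so $Z$ is the usual Zhu algebra. We call a character $\ell$ of $Z$ \emph{reflection positive} if it satisfies \eqref{eq:RP}. The left side of \eqref{eq:RP} equals $W_{v^\dagger v}(\rmi/2)$, the constant term of the polynomial in \eqref{eq:Zhu}.

\begin{theorem}\label{th:states}
Let $\A$ be a local conformal net. Every reflection positive character $\ell$ of $Z$ is tame, and $\ell\mapsto\phi_\ell$ is a bijection from the reflection positive characters onto the primary KMS states of the quasi-local C*-algebra of $\A$.
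\end{theorem}

\subsection*{Correlation functions}

Fix a reflection positive character $\ell$. By \cite[Sec.~2.2]{Zhu} there is a $V$-module whose top level is the one-dimensional $Z$-module $\ell$. Its lowest weight $h$ is real, because \eqref{eq:RP} makes $\ell$ hermitian. Matrix elements of products of fields on the top level give rational correlation functions in the coordinate $\rme^{2\pi z}$, with the two ends of $\Cyl$ as marked points $0$ and $\infty$. They are normalized so that the empty one is $1$. By a M\"obius transformation we may put the marked points at any $a\ne b$.

Let $a,b$ lie on the boundary of a round disc. Let $\D$ be the span of the formal products $\Xi=v_1(z_1)\cdots v_m(z_m)$ of insertions at distinct interior points. Let $Q(\Xi',\Xi)$ be the correlation function of $\Xi$ with the mirror image of $\Xi'$; reflection acts on $V$ by $v\mapsto v^\dagger$.

Condition \eqref{eq:RP} says that $Q$ is positive on single insertions at the point corresponding to $z=\rmi/4$. It follows that $Q$ is positive on all of $\D$. Indeed, take that point as the center of the disc. After multiplication by a power of $\prod_{i<j}(z_i-z_j)$, a product is analytic on the polydisc, and its Taylor coefficients are single insertions at the center.

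For a rational vector field $X$ without poles on the boundary circle, define $T(X)\Xi\in\D$ as $-\rmi$ times the sum of the residues of $X(z)\nu(z)\Xi\rmd z$ in the disc. If $X$ is real on the circle, the Ward identity reads
\begin{equation}\label{eq:Ward2}
Q(\Xi',T(X)\Xi)-Q(T(X)\Xi',\Xi)=\rmi\big(X(a)\partial_a+X(b)\partial_b+h\varkappa(X)\big)Q(\Xi',\Xi).
\end{equation}
Here $\varkappa$ is the linear functional which vanishes on M\"obius vector fields and equals $X'(a)+X'(b)$ when $X(a)=X(b)=0$. The first case of \eqref{eq:Ward2} is M\"obius covariance, and the second is the residue theorem.

\begin{lemma}\label{lem:QEI}
Take the disc to be the upper half-plane. Let $R$ be a real rational function mapping it into itself, with $a,b$ among its poles, and with simple critical points and distinct critical values. Let $f$ be the vector field $R'(t)^{-1}\partial_t$. Then there is a constant $C$ such that $Q(\Xi,T(f)\Xi)\ge-C\,Q(\Xi,\Xi)$ for all $\Xi\in\D$.
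\end{lemma}

The proof is in Appendix \ref{app:QEI}.

\subsection*{The growth estimate}

Now take the unit disc, with $a=\rme^{\rmi\vartheta/2}$ and $b=\rme^{-\rmi\vartheta/2}$. Let $B(\vartheta)$ be the positive operator on $V_{\le n}$ which represents $Q$ on insertions at $0$. Put $m(\vartheta)=\|B(\vartheta)\|$ and $M_n=\sup_\vartheta m(\vartheta)$. By rotation covariance it suffices to take $|\vartheta|\le\pi$ in this supremum.

\begin{proposition}\label{prop:growth}
$M_n=\rme^{o(n)}$.
\end{proposition}

\begin{proof}
(1) \emph{Behavior near $\vartheta=0$.} For $a$ near $b$, apply the operator product expansion to the two insertions in the coordinate $1/(z-b)$. As a function of $u,v\in V$ and of complex $a,b$, this gives
\[
Q(u,v)=\sum_{j\ge0}(b-a)^j\langle u,Y(w_j,b)v\rangle .
\]
Here $w_j\in V_j$ represents $\ell\circ\varrho_*|_{V_j}$ with respect to the invariant bilinear form, up to sign, and $w_0=\Omega$. In particular the rational function $Q(u,v)$ of $(a,b)$ is regular on the diagonal. For $u,v\in V_{\le n}$ its poles along $a,b\in\{0,\infty\}$ have order at most $n$, since a field of weight $d$ has a pole of order at most $d$ on the top level.

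So $B$ is a trigonometric polynomial in $\vartheta/2$ of degree at most $2n$, and Bernstein's inequality gives $\|B^{(N)}\|\le n^NM_n$. The first $N$ Taylor coefficients of $B$ at $0$ involve only finitely many fields, which do not depend on $n$. By the energy bounds there is a polynomial $p_N$ such that
\begin{equation}\label{eq:Taylor}
m(\vartheta)\le p_N(n)+(n\varepsilon)^NM_n,\qquad|\vartheta|\le\varepsilon\le1 .
\end{equation}

(2) \emph{Choice of a vector field.} Given $L>0$, we claim that there is a function $R(t)=t+\sum_jc_j/(t_j-t)$ as in Lemma \ref{lem:QEI}, with poles at $\pm1$, such that $f=1/R'$ satisfies
\begin{equation}\label{eq:L}
\int_\R\frac{f(t)\rmd t}{(t^2-1)(1+\rho^2t^2)}\ge L,\qquad0<\rho\le1 .
\end{equation}
Note that $0\le f\le1$. Give the poles $\pm1$ the weight $c_j=\sigma$, and add $r$ equally spaced poles in $(-1,1)$ of weight $r^{-3/2}$. Let $f_\sigma$ be the function obtained without the added poles; it dominates $f$. As $r\to\infty$, we have $f\to0$ on $(-1,1)$ and $f\to f_\sigma$ outside. The integral of $f_\sigma/(t^2-1)$ over $1<|t|<2$ tends to infinity as $\sigma\to0$. This gives \eqref{eq:L} by dominated convergence. A small perturbation makes the critical points simple and the critical values distinct.

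(3) \emph{A differential inequality.} Let $0<\vartheta\le\pi$ and $\rho=\tan(\vartheta/4)$. The coordinate $t=\rho^{-1}\tan(\theta/2)$ on the circle puts $a,b$ at $\pm1$. Write the vector field $f(t)\partial_t$ as $X(\theta)\partial_\theta$, and let $\tilde X$ be the conjugate function of $X$. The formula $\tilde X(\theta_0)=\frac1{2\pi}\int X(\theta)\cot\frac{\theta_0-\theta}{2}\rmd\theta$ and \eqref{eq:L} give
\[
\tilde X(b)-\tilde X(a)=\frac{4\rho}{\pi}\int_\R\frac{f(t)\rmd t}{(t^2-1)(1+\rho^2t^2)}\ge\frac{4\rho L}{\pi}.
\]
Changing $\rho$ is a M\"obius transformation, and conjugation commutes with such transformations modulo M\"obius vector fields. So $\varkappa(\tilde X)$ and the constant of Lemma \ref{lem:QEI} do not depend on $\rho$. In the vacuum representation $T((2-f)\partial_t)$ is bounded below independently of $\rho$, and $\partial_t=\rho(1+\cos\theta)\partial_\theta$. Hence $T(X)\le4\rho L_0+C$ there. Here and below $C$ depends only on $f$, $h$ and $V$.

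Let $v\in V_{\le n}$ be a unit eigenvector of $B(\vartheta)$ with eigenvalue $m=m(\vartheta)$. The operator $T(X+\rmi\tilde X)$ involves only the $L_j$ with $j\ge0$, so it preserves $V_{\le n}$. Therefore
\[
\Re\, Q\big(v,T(X+\rmi\tilde X)v\big)=m\,\langle v,T(X)v\rangle\le m(4\rho n+C).
\]
The derivative of $Q(v,v)$ under a common rotation of $a$ and $b$ vanishes, because $v$ is an eigenvector. Thus \eqref{eq:Ward2} shows that the left side equals
\[
Q(v,T(X)v)+\tfrac12\big(\tilde X(b)-\tilde X(a)\big)\langle v,B'(\vartheta)v\rangle-\tfrac12h\varkappa(\tilde X)\,m .
\]
The first term is at least $-Cm$ by Lemma \ref{lem:QEI}. The function $m\ge1$ is Lipschitz, and $m'=\langle v,B'v\rangle$ almost everywhere. We conclude that
\[
(\log m)'(\vartheta)\le\frac{2\pi n}{L}+\frac{C}{\vartheta}.
\]
Exchanging the roles of $a$ and $b$ gives the same bound for $m(-\vartheta)$.

(4) \emph{Conclusion.} Put $\eta=2\pi^2/L$ and take $C\ge1$. Integrating the last inequality from $\varepsilon$ and using \eqref{eq:Taylor}, we get
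\[
M_n\le\rme^{\eta n}(\pi/\varepsilon)^C\big(p_N(n)+(n\varepsilon)^NM_n\big).
\]
Choose $N\ge3C$ and $\varepsilon=\rme^{-\eta n/C}$. The coefficient of $M_n$ on the right is then at most $\pi^Cn^N\rme^{-\eta n}$, which tends to $0$. So $M_n\le2\pi^Cp_N(n)\rme^{2\eta n}$ for large $n$. Since $L$ was arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:states}]
Let $\ell$ be reflection positive. By Proposition \ref{prop:growth}, $Q$ defines a bounded positive form on $\H(D)$ for every disc $D$ in the strip $0<\Im z<1/2$. Taking $\Xi'$ empty, we see that $\ell$ converges on this strip, hence on its translate $|\Im z|<1/4$. So $\ell$ is tame, and $\phi=\phi_\ell\in\K$ is normalized and clustering.

To prove positivity, consider the form $\beta(x,y)=F_{x^*,y}(\rmi/2)$ on $\A(I)$. By the residue theorem it is a multiple of $\phi(m_k(x^*,y))$, where $k$ is $\tanh\pi z$ minus an element of $\E$ with the same limits at the ends. As in the proof of Proposition \ref{prop:Zhu}, $\beta$ is therefore separately $\|\cdot\|_D$-continuous. On field operators it equals $Q(x\Omega_D,y\Omega_D)$, with $Q$ taken on the disc $D+\rmi/4$. So this formula holds on $\A(I)$, and $\beta$ is positive.

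It follows that $t\mapsto F_{x^*,x}(t+\rmi/2)$ is positive definite. By Bochner's theorem and analyticity, $F_{x^*,x}(\rmi s)=\int\rme^{-p(s-1/2)}\rmd\mu(p)$ for $0<s<1$, with a positive measure $\mu$. Letting $s\to0$ gives $\phi(x^*x)\ge0$. Thus $\phi$ extends to a KMS state of the quasi-local algebra. It is primary, because the center of its GNS representation is translation invariant and $\phi$ is clustering.

Conversely, let $\phi$ be a primary KMS state. It is locally normal by \cite[Th.~1]{TW}. In its GNS representation, the weak limit points of $\alpha_t(y)$ as $t\to\infty$ are central, so $\phi$ is clustering. By Theorem \ref{th:main}, $\phi=\phi_\ell$ for a unique character $\ell$. Every KMS state satisfies $F_{x^*,x}(\rmi/2)\ge0$. Take for $x$ the truncations of $v(f)$, and then let $f$ tend to the Dirac measure. This gives \eqref{eq:RP}.
\end{proof}

Strong generators of $V$ generate $Z$, and every KMS state is an integral of primary ones \cite[Sec.~2]{CLTW2}. So the theorem describes all KMS states, and it has the following consequence.

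\begin{corollary}
Suppose $V$ is strongly generated by $r$ hermitian fields. Then their expectation values identify the primary KMS states with the subset of $\R^r$ cut out by the polynomial relations of $Z$ and the polynomial inequalities \eqref{eq:RP}.
\end{corollary}

\section{Supersymmetry and model analysis}\label{sec:models}

\subsection*{The supersymmetry condition}

Let $\A$ be superconformal, with supercurrent $G\in V_{3/2}$. Up to a constant factor, $G(f)$ is essentially selfadjoint for real $f$, with square $T(f^2)$ plus a scalar. Following \cite{CHKL}, we put $\delta(x)=[G(\chi),x]$, where $\chi=1$ near the localization interval of $x$. The domain consists of all $x\in\A_c$ for which this commutator is bounded as a form on $\H^\infty$.

A \emph{super-KMS functional} is a hermitian normalized $\phi\in\K$ with $\phi\circ\delta=0$. The weak supersymmetry condition $(S_5)$ of \cite{Hil} then holds automatically, since $G(\chi)^2$ generates translations locally. On fields, $\delta$ acts as a nonzero multiple of $G_{-1/2}$.

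\begin{theorem}\label{th:susy}
A functional $\phi\in\K$ satisfies $\phi\circ\delta=0$ if and only if the functionals $\ell$ in Theorem \ref{th:main}(1) can be chosen to vanish on $G_{-1/2}V^-$. If $\phi=\phi_\ell$ has finite rank, this holds if and only if $\ell$ vanishes on $G_{-1/2}V^-$. The space of such $\phi$ has dimension at most $\dim Z/G_{-1/2}V^-$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:vectors}, $\phi_\ell([G(\chi),x])$ is $\|\cdot\|_D$-continuous in $x$. So it vanishes for all $x$ if and only if it vanishes on field operators, that is, if and only if $\ell(G_{-1/2}V^-)=0$. This proves sufficiency. For the remaining claims it is enough to show that $\phi\circ\delta=0$ implies $\ell_\phi^\Lambda(G_{-1/2}V^-)=0$. They then follow from the proof of Theorem \ref{th:main}.

Since $g\ge0$ is smooth, $g'^2\le Cg$. The lower bound for $T(Cg-g'^2)$ gives $\|G(g')\xi\|^2\le C'\langle\xi,(\unit+H)\xi\rangle$. The commutator $[G(\chi),H]$ is a multiple of $G(g')$, so Duhamel's formula shows that $\rme^{-\tau H}\in\dom(\delta)$. Together with Lemma \ref{lem:H}(b), this implies that $X=\rme^{-\tau H}(\kappa_*x)\rme^{-\tau H}$ lies in $\dom(\delta)$ for every odd $x\in\A_c$.

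Let $\phi\in\K$ be smooth near $\bar J$, and put $\ell=\ell^\Lambda_\phi$. Comparing \eqref{eq:Cauchy2} and \eqref{eq:Ward} for $k=1$ and $v=G$ gives
\[
\phi_\ell([G(\chi),\Psi_*x])=\phi(\delta(X)).
\]
Both sides are continuous in $\phi$, so the identity holds on all of $\K$ by Lemma \ref{lem:smooth}. If $\phi\circ\delta=0$, the left side vanishes for all $x$, as required.
\end{proof}

\subsection*{Free fields and super-Virasoro nets}

The supersymmetric free field with $d$ components has the Ramond Zhu algebra $\C[q_1,\dots,q_d]\otimes\operatorname{Cl}_d$. Here the $q_j$ are the classes of the currents, and the Clifford algebra is generated by the classes $\psi_j$ of the fermions. The class of $G$ is a nonzero multiple of $\sum q_j\psi_j$. A functional of finite rank on $Z$ is a finite sum of terms of the form
\begin{equation}\label{eq:free}
(\text{a derivative of evaluation at some }q\in\C^d)\otimes(\text{an even functional on }\operatorname{Cl}_d).
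\end{equation}

All of these are tame. By Wick's theorem, $\ell\circ\varrho_*\circ r^{L_0}$ is the pairing with a vector obtained by applying finitely many creation operators to the product of a bosonic coherent vector and a fermionic Gaussian vector. The one-particle wave functions and the Gaussian kernel come from functions analytic in $|\zeta|<1$. So they are square summable for $r<1$, the vector has finite norm, and \eqref{eq:tame} holds.

\begin{corollary}\label{cor:models}
\begin{itemize}
\item[(1)] The graded KMS functionals of finite rank on the supersymmetric free field are exactly the finite sums of the functionals \eqref{eq:free}.
\item[(2)] For $d=1$ this net has exactly one super-KMS functional. For $d\ge2$ it has infinitely many.
\item[(3)] Every super-Virasoro net has at most one super-KMS functional. For $c\ge3/2$ it has exactly one.
\end{itemize}
\end{corollary}

\begin{proof}
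Part (1) is Theorem \ref{th:main}(2). On the Zhu algebra, $G_{-1/2}$ is a multiple of the graded commutator with the class of $G$. For $d=1$ its image in $Z=\C[q]$ is $q\,\C[q]$. By Theorem \ref{th:susy}, the invariant functionals are the multiples of the one given by evaluation at $0$. For $d\ge2$, evaluation at $0$ can be combined with any hermitian normalized even functional on $\operatorname{Cl}_d$. This proves (2).

For a super-Virasoro net the Zhu algebra is generated by the class of $G$, whose square is $2\pi\nu$. So $Z$ is a quotient of $\C[\nu]$, and the image of $G_{-1/2}$ in it is $\nu Z$. Theorem \ref{th:susy} gives uniqueness.

For $c\ge3/2$ the net embeds over $\R$, translation covariantly, into the free field with $d=1$ \cite[Sec.~3]{Hil}. Under this embedding the stress-energy tensor changes by a derivative of the current. The restriction of the functional in (2) is a clustering element of $\K$, so it equals $\phi_\ell$ for a character $\ell$. Derivatives have zero one-point function, so $\ell(\nu)=0$. By Theorem \ref{th:susy} the restriction is a super-KMS functional.
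\end{proof}

\begin{remark}
(1) The uniqueness statements require no quasi-freeness or regularity. In part (3) the functional is invariant under $\delta$ on its full domain, which is locally dense \cite{CHKL}. In \cite[Th.~3.8]{Hil}, invariance was obtained only on a domain not known to be dense.

(2) The uniqueness assertions in \cite[Th.~3.2, Th.~3.6]{Hil} need the hypothesis $d=1$. For a real antisymmetric matrix $(a_{jk})$, adding $\rmi\sum a_{jk}\overline{\int f_j}\int g_k$ to the fermionic two-point function produces another quasi-free solution. It corresponds to the freedom on $\operatorname{Cl}_d$ above.

(3) Restricting the free field functionals with arbitrary $q\in\C$ shows that every character of $\C[\nu]$ is tame when $c\ge3/2$. Thus Ramond modules of every complex lowest weight give locally normal graded KMS functionals on these super-Virasoro nets.
\end{remark}

\appendix

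\section{An energy inequality from reflection positivity}\label{app:QEI}

We prove Lemma \ref{lem:QEI}. No selfadjointness of $T(f)$ is available, so we compute the Laplace transform of its spectral distribution geometrically. After a real M\"obius transformation we may assume $a=0$, $b=\infty$ and $R(t)=t+O(1)$ at infinity. Let $\mathbb H$ be the upper half-plane.

(1) \emph{Moving the critical values.} Consider the rational maps of the same degree as $R$, with simple poles including $0$, with the same normalization at infinity, and with simple critical points and distinct critical values. By Riemann's existence theorem they form a finite unramified algebraic covering of the configuration space of critical values.

Move the critical values of $R$ in $\mathbb H$ by $\rmi s$ and their conjugates by $-\rmi s$. Lifting this path gives a family $R_s$, which is real analytic and semialgebraic for $s$ in a neighborhood of $[0,\infty)$. Each $R_s$ is real, by uniqueness of lifts. Its poles stay real and its residues keep their signs, so it maps $\mathbb H$ to itself. Let $-r_s<0$ be its residue at $0$, and put
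\[
f_s=1/R_s',\qquad u_s=\dot R_s/R_s',\qquad X_s=\rmi f_s-u_s .
\]
Since $\dot R_s=\rmi$ at the critical points in $\mathbb H$, the vector field $X_s$ is analytic in $\mathbb H$. Its flow $p_s$ satisfies $R_s\circ p_s=R+\rmi s$. Thus $p_s$ is defined and univalent on $\mathbb H$ for all $s\ge0$, and on any given compact subset for small negative $s$. It carries the critical points of $R$ in $\mathbb H$ onto those of $R_s$, and the vector field $f$ to $f_s$.

(2) \emph{A differential equation.} Put
\[
C_s=\frac{c}{24\pi}\int_\R f_s\,\{R_s,t\}\rmd t=\frac{c}{48\pi}\int_\R\frac{f_s'^2}{f_s}\rmd t\ \ge0,\qquad K_s=T(f_s)+C_s ,
\]
where the braces denote the Schwarzian derivative. Write $p_s\Xi$ for the transport of the insertions of $\Xi$ by $p_s$. The transformation law $(p_s)_*\nu=p_s'^2\nu+\frac c{12}\{p_s,t\}\Omega$ and the chain rule for the Schwarzian of $R_s\circ p_s$ give $p_sK_0\Xi=K_sp_s\Xi$. Inside correlation functions we also have $\frac{\mathrm d}{\mathrm ds}p_s\Xi=\rmi T(X_s)p_s\Xi$.

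By \eqref{eq:Ward2}, $T(f_s)$ is symmetric for $Q$, since $f_s$ has double zeros at both marked points. The real vector field $u_s$ vanishes at both points, and $\varkappa(u_s)=-\dot r_s/r_s$. Hence
\[
\frac{\mathrm d}{\mathrm ds}Q(p_s\Xi',p_s\Xi)=-2Q(p_s\Xi',p_sK_0\Xi)+\Big(2C_s-h\frac{\dot r_s}{r_s}\Big)Q(p_s\Xi',p_s\Xi).
\]
Therefore the function
\[
N_s(\Xi',\Xi)=(r_s/r_0)^h\exp\Big(-2\int_0^sC_\sigma\rmd\sigma\Big)\,Q(p_s\Xi',p_s\Xi)
\]
satisfies $\partial_sN_s(\Xi',\Xi)=-2N_s(\Xi',K_0\Xi)$.

(3) \emph{Moments.} Since $Q$ is positive and $K_0$ is symmetric, the numbers $Q(\Xi,K_0^j\Xi)$ are the moments of a positive measure $\mu$ on $\R$. The function $N_s(\Xi,\Xi)$ is analytic near $[0,\infty)$, and its derivatives at $0$ are $(-2)^j$ times these moments. So
\[
N_s(\Xi,\Xi)=\int\rme^{-2s\lambda}\rmd\mu(\lambda)
\]
near $s=0$. The Laplace transform of a positive measure is singular at a finite endpoint of its interval of convergence, so the identity holds for all $s\ge0$.

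The functions $r_s$ and $Q(p_s\Xi,p_s\Xi)$ are semialgebraic in $s$, and $C_s\ge0$. Thus $N_s(\Xi,\Xi)$ grows at most polynomially, and $\mu$ is supported in $[0,\infty)$. Its first moment $Q(\Xi,K_0\Xi)$ is therefore nonnegative. This is the lemma, with $C=C_0$. \qed

\section{Some technical proofs}\label{app:proofs}

\begin{proof}[Proof of Proposition \ref{prop:fields}]
A local net is the net of a strongly local unitary vertex operator algebra \cite[Th.~5.11]{HT3}, and (c) is part of (D3). In the graded case we remove a free fermion, a device going back to H\"ohn \cite{Hoe}.

Let $\F$ be the free fermion net, with vertex superalgebra $F$ and generating field $\psi$. The even part $\B$ of the graded tensor product $\A\hat\otimes\F$ is a local conformal net \cite{CKL}. Its vertex operator algebra is $(V^+\otimes F^+)\oplus(V^-\otimes F^-)$. By the correspondence between subnets and subalgebras \cite[Sec.~7]{CKLW}, it contains the vertex operator algebra $V^+$ of the even subnet, and the Ising algebra $F^+$ acting on the second factor.

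Take a matrix element of $Y(v\otimes u,z)$ in the first factor. As a function of $u$ it is, up to a power of $z$, an intertwining operator between the $F^+$-modules $F^\pm$. These intertwining operators are unique up to scalars. Hence there are operator valued series $Y(v,z)$ on $V$ with
\[
Y(v\otimes u,z)=Y(v,z)\,\hat\otimes\,Y(u,z).
\]
Take $u=\Omega$ or $u=\psi$, and take matrix elements in the second factor. This shows that the $Y(v,z)$ inherit from $\B$ the creation property, translation covariance, energy bounds, closedness under adjoints, and property (c).

Let $y\in\A(I_1)$ be homogeneous, with $I_1$ an interval of the circle disjoint from $I$. Let $y'$ be $\unit$ if $y$ is even, and $\psi$ smeared in $I_1$ if $y$ is odd. Then $y\hat\otimes y'$ commutes with $v(t)\hat\otimes u(t)$ for $t\in I$. Taking matrix elements, we find that $\langle\zeta',u(t)y'\zeta\rangle\,[v(t),y]=0$ as a form, on the parity block determined by $\zeta\in F$. The scalar factor is smooth in $t\in I$. It can be made nonzero at any given point, for $\zeta$ of either parity. So $[v(t),y]=0$.

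The elements $y$ that preserve $\H^\infty$ are strongly dense, by smoothing with rotations. Twisted duality now gives the affiliation in (a). It follows that the graded commutator of two fields is supported on the diagonal, and it has bounded order by the energy bounds. So the fields are mutually local, and $V$ is a vertex superalgebra by the existence theorem \cite[Th.~4.5]{Kac}. Finally, (b) follows by integrating the commutator formula for $T(f)$ and $v(t)$ along a path of diffeomorphisms, whose unitaries preserve $\H^\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:H}]
We first derive bounds in terms of $P$, in the spirit of \cite{FHe}. For $v$ of weight $d$, Proposition \ref{prop:fields}(c) and dilation covariance give $\|\rme^{-sP}v(t)\rme^{-sP}\|=Cs^{-d}$. Let $(\pi_j)_{j\ge0}$ be a smooth dyadic partition of unity on $[0,\infty)$. Then $\|\pi_j(P)v(t)\pi_l(P)\|\le C2^{d\max(j,l)}$. If $|j-l|\ge3$, only frequencies of $f$ of order $2^{\max(j,l)}$ contribute to $\pi_j(P)v(f)\pi_l(P)$, so its norm decreases rapidly. Hence for every field operator $A$ there is an $r$ such that all the operators
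\begin{equation}\label{eq:Pbound}
(\unit+P)^m\bar A\,(\unit+P)^{-m-r},\qquad m\ge0,
\end{equation}
are bounded.

Next we approximate $g$ by positive vector fields. Let $J_n\ni0$ be compact intervals exhausting $J$. Choose smooth $0\le h_n\le1$, equal to $0$ on $J_n$ and to $1$ outside $J$. Fix a bump function $b\ge0$ with maximum $1$, supported outside $\bar J$. Put $g_n=g+\varepsilon_n(h_n-\sigma_nb)$. We take $\varepsilon_n>0$ so small that $g_n\to g$ smoothly on the circle, and $\sigma_n\in(0,1)$ such that $\int(1-\varepsilon_n/g_n)=0$.

The last condition makes the flow line $\kappa_n$ of $g_n$ through $0$ agree with a single affine map near $\pm\infty$. So $\kappa_n$ is a diffeomorphism of the circle, and it eventually equals $\kappa$ on any compact set. With $U_n=U(\kappa_n)$ we have
\[
H_n:=U_nPU_n^*=T(g_n)+\frac{c}{48\pi}\int\frac{g_n'^2}{g_n}.
\]
The constants are bounded, since $g_n'^2\le2\|g_n''\|_\infty\, g_n$ and $g_n'$ has fixed compact support. Along a subsequence, $H_n\to H=T(g)+C$ on the core $\H^\infty$, hence in the strong resolvent sense. In particular $H\ge0$.

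(a) The semigroups $\rme^{-sH_n}$ preserve $\H^\infty$. The linear energy bounds and Gronwall's inequality bound them on $\dom((\unit+L_0)^m)$, uniformly in $n$ and locally uniformly in $s$. These bounds pass to the limit and give the claim.

(b) A field operator $A$ in $J$ equals $U_nA'U_n^*$ for large $n$, with a fixed field operator $A'$. By \eqref{eq:Pbound}, the operators $(\unit+H_n)^m\bar A(\unit+H_n)^{-m-r}$ have constant norm. Let $B$ be a weak limit point. The graph of $\bar A$ is weakly closed, so $\bar A(\unit+H)^{-m-r}=(\unit+H)^{-m}B$.

(c) On the even part of $\A(J)$, write $\phi=\langle\xi,\cdot\,\eta\rangle$ with $\xi,\eta\in\H^+$ and $\|\xi\|\|\eta\|=\|\phi\|$. For a disc $D\subset S$ and $\zeta\in\H(D)$, let $\lambda_D(\zeta)$ be the limit of $\langle\xi,U_nM_D(\zeta)U_n^*\eta\rangle$ along a fixed free ultrafilter. These functionals are compatible with inclusions, and $\|\lambda_D\|\le\|M_D\|\|\phi\|$. For large $n$,
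\[
U_nM_D(|x\rangle)U_n^*=\rme^{-\tau H_n}(\kappa_*x)\rme^{-\tau H_n},
\]
and this converges strongly to $\rme^{-\tau H}(\kappa_*x)\rme^{-\tau H}$. This proves the formula. It determines $\lambda$ by Lemma \ref{lem:vectors}, so $\lambda$ is linear in $\phi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weld}]
Away from the endpoints of $J$ this is ordinary conformal welding along a smooth diffeomorphism. Let $e$ be the right endpoint; the left one is treated in the same way. Near $e$ we have $\kappa^{-1}(t)=\rme^{1/(e-t)}+\mathrm{const}$. Put
\[
\varphi_s(t)=e-\frac1{\log(\rme^{1/(e-t)}+\rmi s)}\quad(t<e),\qquad\varphi_s(t)=t\quad(t\ge e).
\]
This is smooth in $(s,t)$, and $\varphi_s(t)-t$ vanishes to infinite order at $t=e$. For $t<e$ it is an injective analytic function of $\kappa^{-1}(t)+\rmi s$. So it embeds the end of the strip conformally as a cusp between the curves $\varphi_\tau$ and $\varphi_{-\tau}$.

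By Borel's lemma, extend $\varphi_{\tau}$ and $\varphi_{-\tau}$ to diffeomorphisms of the upper and lower half-neighborhoods of $e$, whose $\bar\partial$-derivatives vanish to infinite order on $\R$. Together with the cusp they give a chart of the glued surface around $e$. In this chart the complex structure has a Beltrami coefficient which is zero on the cusp and vanishes to infinite order along the two curves. So the coefficient is smooth, and there is a smooth conformal coordinate near $e$.

The glued surface is thus a sphere with two punctures, and it has a reflection symmetry. Uniformizing it gives $\Phi$ and $\Psi$, with properties (a) and (b).

For (c), the part of the surface over $J_0$ is a flat cylinder of circumference $1+2\tau$, which contains the corresponding part of $S$. After rescaling and exponentiating, its embedding into $\Cyl$ becomes a univalent map of degree one from a round annulus to $\C\setminus\{0\}$, fixing $1$. As the annuli exhaust $\C\setminus\{0\}$, these maps form a normal family whose only limit is the identity.
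\end{proof}

\end{document}
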